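\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Si}{\Sigma}

\begin{document}

\title[The Liouville theorem for minimal graphs]
{A short proof of the Liouville theorem for minimal graphs over manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that positive entire solutions of the minimal hypersurface equation are constant on any complete manifold with volume doubling and a uniform Neumann--Poincar\'e inequality. We give a short self-contained proof, which uses two test functions on the base manifold and needs neither analysis on the graph nor Moser iteration.
\end{abstract}

\maketitle

\section{Introduction}

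Throughout, $\Si$ is a complete connected Riemannian manifold of dimension $n$, with distance $d$, gradient $D$ and open geodesic balls $B_r(p)$. The volume of a set $E\subset\Si$ is written $|E|$. The graph of a smooth function $u\colon\Si\to\R$ is minimal in $\Si\times\R$ exactly when
\begin{equation}\label{MSE}
\mathrm{div}_\Si\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=0 .
\end{equation}
As in \cite{D1}, such a $u$ is called a \emph{minimal graphic function} on $\Si$.

On $\R^n$, positive solutions of \eqref{MSE} are constant by the gradient estimate of Bombieri--De Giorgi--Miranda \cite{BGM}. For harmonic functions, Yau \cite{Y} showed that nonnegative Ricci curvature suffices for the same conclusion. Rosenberg--Schulze--Spruck \cite{RSS} obtained the analogue of Yau's theorem for \eqref{MSE} under an additional lower bound on the sectional curvature. That bound was removed by Ding \cite{D1} and, independently, by Colombo--Magliaro--Mari--Rigoli \cite{CMMR}.

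\begin{theorem}[\cite{CMMR,D1}]\label{Ricci}
If $\Si$ has nonnegative Ricci curvature, then it carries no nonconstant positive minimal graphic function.
\end{theorem}

The proof in \cite{CMMR} goes through a gradient estimate and depends on the curvature hypothesis. Ding needs only two of its consequences. The first is the \emph{volume doubling property}: for some $C_D>1$,
\begin{equation}\label{VD}
|B_{2r}(p)|\le C_D|B_r(p)|\qquad\text{for all }p\in\Si,\ r>0 .
\end{equation}
The second is the \emph{uniform Neumann--Poincar\'e inequality}: for some $C_N\ge1$,
\begin{equation}\label{NP}
\int_{B_r(p)}|f-\bar f_{p,r}|\le C_N\,r\int_{B_r(p)}|Df|
\end{equation}
for all $p\in\Si$, $r>0$ and $f\in W^{1,1}(B_r(p))$, where $\bar f_{p,r}$ is the mean of $f$ on $B_r(p)$. Under nonnegative Ricci curvature both hold with constants depending only on $n$, by the Bishop--Gromov theorem and by Buser \cite{Bu}. Thus Theorem \ref{Ricci} is contained in the main theorem of \cite{D1}, which is the result we reprove.

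\begin{theorem}[Ding \cite{D1}]\label{main}
If $\Si$ satisfies \eqref{VD} and \eqref{NP}, then every positive minimal graphic function on $\Si$ is constant.
\end{theorem}

Ding first proves isoperimetric inequalities in $\Si\times\R$. From them and area comparison he derives Sobolev and Poincar\'e inequalities on the graph for monotone functions of $u$. Moser iteration and the exponential integrability of $\log u$ then give a Harnack inequality on the graph. Cucinotta \cite{Cu} follows the same strategy on RCD spaces, and we know of no other earlier proof of Theorem \ref{main}.

Our argument stays on $\Si$. Testing \eqref{MSE} with a truncation of $u$ minus a cone shows that $u$ is comparable to its infimum over $B_R(p)$ on a definite fraction of $B_{2R}(p)$. The same test works for the supremum $M(R)$ over $B_R(p)$, provided that $M(R)\ge 2R$ or $M(2R)\le3M(R)$. A logarithmic test function then compares the two values. The observation that shortens the proof is that \emph{one of these two conditions automatically holds for arbitrarily large $R$}. A Liouville theorem needs a Harnack inequality only along a sequence of radii, so the local Harnack inequality of \cite{D1} is neither used nor reproved.

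The tools have classical sources. Lemma \ref{FK} is a standard consequence of \eqref{VD} and \eqref{NP}; compare \cite{HK} and the appendix of \cite{D1}. Lemma \ref{density} combines De Giorgi's level set lemma \cite{DG} with the density estimate for minimal boundaries. The latter is usually proved by a differential inequality, as in \cite[Section 3]{D1}, and Tilli \cite{Ti} used a differential inequality to avoid iteration for uniformly elliptic equations. Lemma \ref{log} is Moser's logarithmic estimate \cite{M}, also used in \cite{D1}, with a truncation added. Applying a level set lemma where the supremum is under control is familiar from DiBenedetto--Trudinger \cite{DT}, and extracting good scales from a polynomial growth bound is familiar from Colding--Minicozzi \cite{CM}. For Harnack inequalities for nonuniformly elliptic equations in $\R^n$, see Trudinger \cite{Tr}. None of these results is assumed below.

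\section{An analytic inequality on $\Si$}

From now on $\Si$ satisfies \eqref{VD} and \eqref{NP}, and $\alpha=\log_2C_D>0$. If $y\in B_r(x)$ and $0<s\le4r$, then
\begin{equation}\label{VG}
|B_s(y)|\ge\left(\frac{s}{4r}\right)^{\alpha}|B_r(x)| .
\end{equation}
Indeed, for the integer $k\ge0$ with $2r<2^ks\le4r$ we have $B_r(x)\subset B_{2^ks}(y)$ and $C_D^k\le(4r/s)^\alpha$.

\begin{lemma}\label{FK}
Let $f\ge0$ be a Lipschitz function on $\Si$ which vanishes outside $B_r(x)$, and suppose that $|\{f>0\}|=\mu|B_r(x)|$ with $0<\mu\le\frac12$. Then
\[
\int_\Si f\le C_F\,r\mu^{1/\alpha}\int_\Si|Df| ,
\]
where $C_F$ depends only on $C_D,C_N$.
\end{lemma}

\begin{proof}
Put $s=4r(2\mu)^{1/\alpha}$, and take a maximal set of points $y_i\in B_r(x)$ with mutual distances at least $s$. The balls $B_s(y_i)$ cover $B_r(x)$. Any $z\in\Si$ lies in at most $C_D^3$ of them, because the corresponding balls $B_{s/2}(y_i)$ are disjoint subsets of $B_{2s}(z)$, and $B_{2s}(z)\subset B_{4s}(y_i)$. By \eqref{VG}, $f$ vanishes on at least half of each $B_s(y_i)$. Hence
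\[
\int_{B_s(y_i)}f=\bar f_{y_i,s}\,|B_s(y_i)|\le2\int_{B_s(y_i)}|f-\bar f_{y_i,s}|\le2C_N\,s\int_{B_s(y_i)}|Df| .
\]
Now sum over $i$.
\end{proof}

\section{Density and logarithmic estimates for minimal graphic functions}

Let $u$ be a minimal graphic function on $\Si$, and put
\[
W=\sqrt{1+|Du|^2},\qquad X=\frac{Du}{W},\qquad a(s)=\frac{s}{\sqrt{1+s^2}} .
\]
The function $a$ is increasing, and $|X|=a(|Du|)\le1$. By \eqref{MSE},
\begin{equation}\label{weak}
\int_\Si\langle X,D\varphi\rangle=0
\end{equation}
for every Lipschitz function $\varphi$ with compact support. Closed balls are compact, since $\Si$ is complete.

\begin{lemma}\label{density}
Let $x\in\Si$ and $r,h>0$. Suppose that either $h\ge r$, or $u\le u(x)+4h$ on $B_r(x)$. Then
\[
|B_r(x)\cap\{u>u(x)-h\}|\ge\delta\,|B_r(x)| ,
\]
where $\delta>0$ depends only on $C_D,C_N$.
\end{lemma}

\begin{proof}
After adding a constant to $u$, we have $u(x)=h$. Put
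\[
\lambda=\frac{5h}{r},\qquad \rho=d(x,\cdot),\qquad v=\min\{u,5h\}-\lambda\rho .
\]
Then $v(x)=h$ and $\{v>0\}\subset B_r(x)\cap\{u>0\}$. We first check that
\begin{equation}\label{pointwise}
\langle X,Dv\rangle\ge a(\lambda)\big(|Dv|-3\lambda\big)\qquad\text{a.e. in }B_r(x).
\end{equation}
Almost everywhere on $\{u\le5h\}$ we have $Dv=Du-\lambda D\rho$. Since $a$ is increasing, this gives
\[
\langle X,Dv\rangle\ge a(|Du|)\big(|Du|-\lambda\big)\ge a(\lambda)\big(|Du|-\lambda\big)\ge a(\lambda)\big(|Dv|-2\lambda\big).
\]
If $\{u>5h\}$ meets $B_r(x)$, then $h\ge r$ by hypothesis, and so $a(\lambda)\ge\frac12$. Almost everywhere on that set $|Dv|\le\lambda$, and therefore
$\langle X,Dv\rangle\ge-\lambda\ge a(\lambda)(|Dv|-3\lambda)$. This proves \eqref{pointwise}.

For $t\ge0$, take $\varphi=(v-t)^+$ in \eqref{weak}. By \eqref{pointwise},
\begin{equation}\label{energy}
\int_\Si|D(v-t)^+|\le3\lambda\,|\{v>t\}| .
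\end{equation}
Define
\[
\mu(t)=\frac{|\{v>t\}|}{|B_r(x)|},\qquad J(t)=\int_t^\infty\mu(s)\,ds=\frac1{|B_r(x)|}\int_\Si(v-t)^+ .
\]
Both are positive on $[0,h)$, because $v$ is continuous and $v(x)=h$. It suffices to bound $\mu(0)$ from below, so we may assume $\mu(0)\le\frac12$. Then Lemma \ref{FK} and \eqref{energy} give
\[
J\le Kh\,\mu^{1+1/\alpha}\quad\text{on }[0,h),\qquad K=15C_F .
\]
The function $g=(J/(Kh))^{1/(\alpha+1)}$ is positive and locally Lipschitz on $[0,h)$, and almost everywhere
\[
g^\alpha\le\mu=-J'=-(\alpha+1)Kh\,g^\alpha g' .
\]
Dividing by $g^\alpha$ and integrating over $(0,h)$, we get $1\le(\alpha+1)K\,g(0)$. Hence $\mu(0)\ge g(0)^\alpha\ge((\alpha+1)K)^{-\alpha}$.
\end{proof}

In the next lemma, truncating $u$ at the height $r$ makes up for the lack of a bound on $W$.

\begin{lemma}\label{log}
Suppose that $u>0$ on $\overline{B_{2r}(p)}$, and let $w=\log\min\{u,r\}$. Then
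\[
\int_{B_r(p)}|w-\bar w_{p,r}|\le5C_DC_N|B_r(p)| .
\]
\end{lemma}

\begin{proof}
Let $\eta=\min\{1,(2-d(p,\cdot)/r)^+\}$, and take $\varphi=\eta^2/u$ in \eqref{weak}. Since $W\ge1$, the Cauchy--Schwarz inequality gives
\[
I:=\int_{B_{2r}(p)}\frac{\eta^2|Du|^2}{u^2W}=2\int_{B_{2r}(p)}\frac{\eta\langle Du,D\eta\rangle}{uW}\le2I^{1/2}\left(\int_\Si|D\eta|^2\right)^{1/2}.
\]
Thus $r^2I\le4C_D|B_r(p)|$. At points of $B_r(p)$ where $u<r$, the quantity $q=r|Dw|=r|Du|/u$ is at least $|Du|$. There $W\le1+q$, and so
\[
r|Dw|=q\le1+\frac{q^2}{1+q}\le1+\frac{r^2|Du|^2}{u^2W}.
\]
Almost everywhere on $\{u\ge r\}$ we have $Dw=0$. Hence
\[
r\int_{B_r(p)}|Dw|\le|B_r(p)|+r^2I\le5C_D|B_r(p)| ,
\]
and the lemma follows from \eqref{NP}.
\end{proof}

\section{Harnack's inequality at good radii}

Fix $p\in\Si$ and write $M(R)=\sup_{B_R(p)}u$. We call a radius $R>0$ \emph{good} for $u$ if
\begin{equation}\label{good}
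M(R)\ge2R\qquad\text{or}\qquad M(2R)\le3M(R).
\end{equation}
A good radius remains good when a nonnegative constant is added to $u$.

\begin{theorem}\label{Harnack}
Let $u$ be a minimal graphic function on $\Si$ with $u\ge0$ on $B_{4R}(p)$. If $R$ is good for $u$, then
\begin{equation}\label{H}
\min\Big\{\sup_{B_R(p)}u,\ R\Big\}\le\vartheta\inf_{B_R(p)}u ,
\end{equation}
where $\vartheta\ge1$ depends only on $C_D,C_N$.
\end{theorem}

\begin{proof}
By considering $u+\varepsilon$ and letting $\varepsilon\to0$, we may assume $u>0$ on $\overline{B_{4R}(p)}$. Choose $x\in\overline{B_R(p)}$ with $u(x)=M(R)$, and let $y\in B_R(p)$ be arbitrary. The balls $B_R(x)$ and $B_R(y)$ lie in $B=B_{2R}(p)$, and by \eqref{VD} each has volume at least $C_D^{-2}|B|$.

By \eqref{good}, Lemma \ref{density} applies to $u$ on $B_R(x)$ with $h=u(x)/2$. It also applies to the minimal graphic function $-u$ on $B_R(y)$ with $h=u(y)$, since $-u<0$ there. Hence the sets
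\[
E_+=B\cap\{u>u(x)/2\},\qquad E_-=B\cap\{u<2u(y)\}
\]
both have volume at least $\delta C_D^{-2}|B|$. The function $w=\log\min\{u,2R\}$ is at least $\log(\frac12\min\{u(x),R\})$ on $E_+$, and at most $\log(2u(y))$ on $E_-$. By Lemma \ref{log} with $r=2R$,
\[
\log\frac{\min\{u(x),R\}}{4u(y)}
\le\frac1{|E_+|}\int_{E_+}w-\frac1{|E_-|}\int_{E_-}w
\le\frac{2C_D^2}{\delta|B|}\int_B|w-\bar w_{p,2R}|
\le\frac{10C_D^3C_N}{\delta}.
\]
This gives \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Subtract a constant so that $\inf_\Si u=0$, and suppose that $u\not\equiv0$. Then there are arbitrarily large good radii. Otherwise we could choose $R_0$ with $M(R_0)>0$ such that no $R\ge R_0$ is good, and then
\[
3^kM(R_0)\le M(2^kR_0)<2^{k+1}R_0\qquad\text{for all integers }k\ge0 ,
\]
which is impossible. Letting $R\to\infty$ through good radii in \eqref{H}, we obtain $\sup_\Si u\le\vartheta\inf_\Si u=0$, a contradiction.
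\end{proof}

\begin{remark}
Ding \cite[Section 4]{D1} notes that positivity can be relaxed to slow growth of the negative part of $u$. This too follows from Theorem \ref{Harnack}. Define $\gamma\in(0,1)$ by $4^{-\gamma}=1-\frac1{12\vartheta}$. Let $u$ be a minimal graphic function with $u(p)=0$, and suppose that $N(R):=-\inf_{B_R(p)}u=o(R^\gamma)$ as $R\to\infty$. We show that the oscillation $\omega=M+N$ vanishes.

There are arbitrarily large good radii for $u$, by the argument above if $M\not\equiv0$ and trivially otherwise. At these radii, \eqref{H} for $\tilde u=u+N(4R)$ gives $\min\{M(R),R\}\le\vartheta N(4R)=o(R^\gamma)$. Hence $\liminf_{R\to\infty}R^{-\gamma}\omega(R)=0$. It also follows that $M(R)<2R$ for all large $R$, good or not, and so $\omega(4R)\le12R$ for all large $R$.

For any such $R$ we have $0\le\tilde u\le\omega(4R)$ on $B_{4R}(p)$. Either $\sup_{B_R(p)}\tilde u\le\omega(4R)/3$, or else $R$ is good for $\tilde u$ and \eqref{H} gives $\inf_{B_R(p)}\tilde u\ge\omega(4R)/(12\vartheta)$. In both cases $\omega(R)\le4^{-\gamma}\omega(4R)$. Since $\omega$ is nondecreasing, this forces $\liminf_{R\to\infty}R^{-\gamma}\omega(R)>0$ unless $\omega\equiv0$.
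\end{remark}

\end{document}
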